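# A SHORT PROOF OF THE LIMIT THEOREM FOR COVARIANCE BREAK DETECTION IN MULTIVARIATE TIME SERIES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Aue, Hörmann, Horváth and Reimherr on the null distribution of cumulative sum tests for a break in the covariance matrix of a multivariate time series. The assumptions are those of the original theorem. The series is restarted at regular intervals, which turns it into a sequence of independent blocks, and the intervals are then doubled repeatedly. The errors form a geometric series, so that only Kolmogorov's inequality and Donsker's theorem for independent vectors are needed. An extension to more slowly decaying dependence is also given.

**1. Introduction.** For independent observations, the null distribution of a cumulative sum (CUSUM) statistic can be read off from Donsker's theorem. For time series, the same step calls for a functional central limit theorem (FCLT) under dependence, and this is usually where the work lies (see the survey [11]).

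A case in point is the test of Aue, Hörmann, Horváth and Reimherr [1] for a change in volatilities and cross-volatilities. Their main theorem covers causal functions of independent innovations that can be approximated, with summable $L^4$-errors, by functions of finitely many innovations. This class contains vector ARMA processes and several multivariate GARCH models. The proof in [1] and the shortest alternative known to us both rely on another FCLT for dependent variables, one for functions of mixing sequences and the other for martingales.

Our aim is to derive the theorem directly from the independent case. The argument uses no mixing, martingales, conditional expectations or ergodic theory, and it has no separate treatment of finite-dimensional distributions and tightness.

The method is to make the process forget its past every $b$ steps. The restarted process consists of independent, identically distributed blocks, so Donsker's theorem applies to it. Now compare the restart periods $b$ and $2b$. The difference of the two processes *again* consists of independent, identically distributed blocks, and the size of one block is bounded in $L^2$ by a constant that does not depend on $b$. By Kolmogorov's inequality, doubling the period therefore moves the first $n$ partial sums by $\mathcal O(\sqrt{n/b})$, uniformly. These bounds are summable along $b,2b,4b,\ldots$, and once the period exceeds $n$ we have recovered the original partial sums up to a bounded error.

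Section 2 states the theorem and compares the proof with earlier ones. Section 3 weakens the dependence condition. The FCLT is proved in Appendix A, and the limits of the test statistics are deduced from it in Appendix B.

**2. Main results.** Let $(\mathbf y_j:j\in\mathbb Z)$ be random vectors in $\mathbb R^d$ with common mean $\boldsymbol\mu$. The hypothesis to be tested is

$$H_0:\operatorname{Cov}(\mathbf y_1)=\cdots=\operatorname{Cov}(\mathbf y_n).$$

Write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_\alpha=(E[|\cdot|^\alpha])^{1/\alpha}$. For a symmetric $d\times d$ matrix $M$, the vector $\operatorname{vech}[M]$ lists the $\mathfrak d=d(d+1)/2$ entries on and below the diagonal. For $0\le k\le n$, put

$$\mathcal S_k=\frac1{\sqrt n}\Bigg(\sum_{j=1}^k\operatorname{vech}[\mathbf y_j\mathbf y_j^T]-\frac kn\sum_{j=1}^n\operatorname{vech}[\mathbf y_j\mathbf y_j^T]\Bigg).$$

Define $\tilde{\mathcal S}_k$ by the same formula with $\mathbf y_j-\bar{\mathbf y}_n$ in place of $\mathbf y_j$, where $\bar{\mathbf y}_n$ is the sample mean. The model under $H_0$ is that of [1].

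ASSUMPTION 2.1. There are independent, identically distributed random vectors $(\boldsymbol\varepsilon_j:j\in\mathbb Z)$ and measurable functions $\mathbf f,\mathbf f^{(1)},\mathbf f^{(2)},\ldots$ such that

$$\mathbf y_j=\mathbf f(\boldsymbol\varepsilon_j,\boldsymbol\varepsilon_{j-1},\ldots),\qquad \mathbf y_j^{(m)}=\mathbf f^{(m)}(\boldsymbol\varepsilon_j,\ldots,\boldsymbol\varepsilon_{j-m})$$

satisfy $\|\mathbf y_0\|_4<\infty$ and

$$\sum_{m\ge1}\|\mathbf y_0-\mathbf y_0^{(m)}\|_4<\infty.\tag{2.1}$$

Conditions of this kind go back to Ibragimov [7]. Versions for function-valued data are studied in [2, 9]. With $\mathbf v_j=\mathbf y_j-\boldsymbol\mu$, the relevant long-run covariance is

$$\Sigma=\sum_{j\in\mathbb Z}\operatorname{Cov}\big(\operatorname{vech}[\mathbf v_0\mathbf v_0^T],\operatorname{vech}[\mathbf v_j\mathbf v_j^T]\big).\tag{2.2}$$

Given an estimator $\hat\Sigma_n$ of $\Sigma$, the test statistics are

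$$\Lambda_n=\max_{1\le k\le n}\mathcal S_k^T\hat\Sigma_n^{-1}\mathcal S_k,\qquad \Omega_n=\frac1n\sum_{k=1}^n\mathcal S_k^T\hat\Sigma_n^{-1}\mathcal S_k,$$

and their counterparts $\tilde\Lambda_n$ and $\tilde\Omega_n$ formed from $\tilde{\mathcal S}_k$. The following is Theorem 2.1 of [1].

THEOREM 2.1 (Limits under $H_0$). *Under Assumption 2.1, the series (2.2) converges absolutely. If $\Sigma$ is nonsingular and $\hat\Sigma_n\to\Sigma$ in probability, then*

$$\tilde\Lambda_n\xrightarrow{\mathcal D}\sup_{0\le t\le1}\sum_{\ell=1}^{\mathfrak d}B_\ell^2(t),\qquad \tilde\Omega_n\xrightarrow{\mathcal D}\sum_{\ell=1}^{\mathfrak d}\int_0^1B_\ell^2(t)\,dt\qquad(n\to\infty),$$

*where $B_1,\ldots,B_{\mathfrak d}$ are independent standard Brownian bridges. If $\boldsymbol\mu=\mathbf 0$, then $\Lambda_n$ and $\Omega_n$ have these limits as well.*

The proof is completed in Appendix B.1. We have made three conventions of [1] explicit. Fourth moments are needed to define $\Sigma$, and are assumed in Theorem A.2 of [1]. Nonsingularity is implicit in the use of $\hat\Sigma_n^{-1}$. Finally, $\Sigma$ is formed from the centered observations, which agrees with the formula in [1] for $\boldsymbol\mu=\mathbf 0$ and gives the correct normalization otherwise.

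The substance of Theorem 2.1 is a multivariate FCLT. In [1], it is obtained from Theorem 21.1 of Billingsley [3], which already contains the univariate case, together with the Cramér–Wold device and a lemma on asymptotically independent increments. The shortest other route we know is Gordin's decomposition into a martingale and a coboundary [6] (see also [11, 14]). That decomposition is brief, but it ends with variables that are still dependent. To finish, one needs ergodicity of the shift and the FCLT for stationary ergodic martingale differences, which rests on the ergodic theorem and includes Donsker's theorem as a special case. The reduction in Lemma A.2 below is of comparable length and ends with independent vectors, so this further layer of theory is not needed.

The ingredients have precedents. A single restart of the approximating sequence is used in [1] to separate two increments, and blocks are decoupled through their innovations in the recent work [5] on random fields. Dyadic induction for dependent sums is due to Ibragimov [8]. Peligrad and Utev [12] combine it with blocks of fixed length and a martingale approximation, and theirs is the closest scheme of proof that we know. Repeated halving into independent pieces and cross terms is also Le Gall's method for the range of a random walk [10]. What we add is the comparison of restarted processes at consecutive dyadic periods, which gives the required maximal inequality from the one for independent summands.

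**3. An extension.** The geometric series in the proof leaves room for slower decay than (2.1).

THEOREM 3.1. *In Assumption 2.1, replace (2.1) by*

$$\sum_{m\ge1}m^{-1/2}\|\mathbf y_0-\mathbf y_0^{(m)}\|_4<\infty.\tag{3.1}$$

*Then $n^{-1}\operatorname{Cov}\big(\sum_{j=1}^n\operatorname{vech}[\mathbf v_j\mathbf v_j^T]\big)$ converges as $n\to\infty$ through the powers of $2$. If $\Sigma$ denotes this limit, the assertions of Theorem 2.1 about the four test statistics remain true.*

The proof is in Appendix B.2. The FCLT behind this statement is known: its univariate form follows from the martingale results of [12] (see Corollary 12 in [11]). We include it because the elementary argument reaches it with almost no change.

## APPENDIX A: THE FUNCTIONAL CENTRAL LIMIT THEOREM

Let $\mathbf W_C=C^{1/2}\mathbf W$, where $\mathbf W$ is a standard Brownian motion in $\mathbb R^p$ and $C$ is a covariance matrix. The symbol $\Rightarrow$ denotes weak convergence of processes indexed by $t\in[0,1]$ in the Skorohod space. Apart from the portmanteau, Slutsky and continuous mapping theorems, we use two classical facts. Both concern a random walk $(\mathbf Z_i:i\ge0)$ in $\mathbb R^p$, started at $\mathbf 0$, whose steps are independent, identically distributed and centered, with covariance matrix $C$.

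- *Donsker's theorem* ([13], Section 4.3): $n^{-1/2}\mathbf Z_{\lfloor nt\rfloor}\Rightarrow\mathbf W_C(t)$.
- *Kolmogorov's inequality* ([4], Theorem 22.4, whose proof is the same for vectors): $P(\max_{i\le N}|\mathbf Z_i|\ge\lambda)\le N\|\mathbf Z_1\|_2^2/\lambda^2$ for $\lambda>0$.

Integrating over $\lambda$ the smaller of $1$ and Kolmogorov's bound gives

$$E\Big[\max_{i\le N}|\mathbf Z_i|\Big]\le2\sqrt N\,\|\mathbf Z_1\|_2.\tag{A.1}$$

THEOREM A.1. *Let $\mathbf x_j=\mathbf g(\boldsymbol\varepsilon_j,\boldsymbol\varepsilon_{j-1},\ldots)$ be centered, square integrable vectors in $\mathbb R^p$. Suppose that $\mathbf x_j^{(m)}=\mathbf g^{(m)}(\boldsymbol\varepsilon_j,\ldots,\boldsymbol\varepsilon_{j-m})$ satisfy $\sum_{m\ge1}\|\mathbf x_0-\mathbf x_0^{(m)}\|_2<\infty$. Then $\Gamma=\sum_{j\in\mathbb Z}\operatorname{Cov}(\mathbf x_0,\mathbf x_j)$ converges absolutely, and*

$$\frac1{\sqrt n}\sum_{j=1}^{\lfloor nt\rfloor}\mathbf x_j\Rightarrow\mathbf W_\Gamma(t)\qquad(n\to\infty).$$

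The proof uses two lemmas. The first transfers the two classical facts to independent blocks. We call $(\mathbf u_j:j\ge0)$ a *$b$-block sequence* if its terms are centered and square integrable and the blocks $(\mathbf u_{ib},\ldots,\mathbf u_{ib+b-1})$, $i\ge0$, are independent and identically distributed.

LEMMA A.1. *For a $b$-block sequence, put $\mathbf U_k=\sum_{j=0}^{k-1}\mathbf u_j$ and $a=\sum_{j=0}^{b-1}\|\mathbf u_j\|_2$. Then:*

(i) $E[\max_{k\le n}|\mathbf U_k|]\le3a\lceil n/b\rceil^{1/2}$;

(ii) $n^{-1/2}\mathbf U_{\lfloor nt\rfloor}\Rightarrow\mathbf W_C(t)$, *where* $C=\operatorname{Cov}(\mathbf U_b)/b$.

PROOF. The vectors $\mathbf Z_i=\mathbf U_{ib}$ form a random walk with $\|\mathbf Z_1\|_2\le a$. The variables $A_i=|\mathbf u_{ib}|+\cdots+|\mathbf u_{ib+b-1}|$ are identically distributed with $\|A_0\|_2\le a$. With $N=\lceil n/b\rceil$,

$$\max_{k\le n}|\mathbf U_k-\mathbf Z_{\lfloor k/b\rfloor}|\le\max_{i<N}A_i.$$

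The right-hand side has expectation at most $(\sum_{i<N}E[A_i^2])^{1/2}\le a\sqrt N$. Together with (A.1), this gives (i). It is also $o_P(\sqrt n)$, because $nP(A_0^2>\eta n)\to0$ for each $\eta>0$. Hence (ii) follows from Donsker's theorem for $(\mathbf Z_i)$, taken at time $t/b$. □

Return to the setting of Theorem A.1. Subtracting its mean from $\mathbf x_0^{(m)}$ does not increase its $L^2$-distance from the centered vector $\mathbf x_0$, so we may assume that all $\mathbf x_j^{(m)}$ are centered. Put $\mathbf x_j^{(0)}=\mathbf 0$ and

$$\delta_m=\|\mathbf x_j-\mathbf x_j^{(m)}\|_2,\qquad\Delta=\sum_{m\ge0}\delta_m<\infty.$$

Note that $\delta_m$ does not depend on $j$. By stationarity, we may start all sums at $j=0$. Define

$$\mathbf X_k=\sum_{j=0}^{k-1}\mathbf x_j,\qquad\mathbf X_{k,b}=\sum_{j=0}^{k-1}\mathbf x_j^{(j\bmod b)},$$

where $j\bmod b\in\{0,\ldots,b-1\}$. The second sum is the process restarted every $b$ steps. Its $i$th block of $b$ terms is a function of $\boldsymbol\varepsilon_{ib},\ldots,\boldsymbol\varepsilon_{ib+b-1}$ alone, and the function is the same for every $i$. Its terms therefore form a $b$-block sequence.

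LEMMA A.2. *If $1\le b\le n$, then*

$$E\Big[\max_{k\le n}|\mathbf X_k-\mathbf X_{k,b}|\Big]\le12\Delta\sqrt{n/b}.$$

PROOF. For $c\le n$, consider

$$\mathbf u_j=\mathbf x_j^{(j\bmod 2c)}-\mathbf x_j^{(j\bmod c)}.$$

Each block of $2c$ terms is a fixed function of its own $2c$ innovations, so this is a $2c$-block sequence. We have $\mathbf u_j=\mathbf 0$ for $0\le j<c$, and $\|\mathbf u_j\|_2\le\delta_j+\delta_{j-c}$ for $c\le j<2c$. Thus

$$\sum_{j=0}^{2c-1}\|\mathbf u_j\|_2\le\sum_{m=0}^{2c-1}\delta_m\le\Delta.\tag{A.2}$$

Since $\lceil n/(2c)\rceil\le n/c$, Lemma A.1(i) yields

$$E\Big[\max_{k\le n}|\mathbf X_{k,2c}-\mathbf X_{k,c}|\Big]\le3\Delta\sqrt{n/c}.\tag{A.3}$$

For $c\ge n$, on the other hand, $j\bmod c=j$ whenever $0\le j<n$. The triangle inequality then gives

$$\Big\|\max_{k\le n}|\mathbf X_k-\mathbf X_{k,c}|\Big\|_2\le\sum_{j=0}^{n-1}\delta_j\le\Delta.\tag{A.4}$$

Apply (A.3) with $c=b,2b,4b,\ldots$ as long as $c<n$, and (A.4) with the first $c\ge n$ in this list. The sum of the bounds is at most

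$$\Delta+3\Delta\sqrt{n/b}\,\sum_{\ell\ge0}2^{-\ell/2}\le12\Delta\sqrt{n/b}.\qquad\square$$

PROOF OF THEOREM A.1.

*Step* 1. We identify the covariance. For $j\ge1$, the centered vector $\mathbf x_j^{(j-1)}$ is independent of $\mathbf x_0$. Each entry of

$$\operatorname{Cov}(\mathbf x_0,\mathbf x_j)=E[\mathbf x_0(\mathbf x_j-\mathbf x_j^{(j-1)})^T]$$

is therefore at most $\|\mathbf x_0\|_2\,\delta_{j-1}$ in absolute value. Hence $\Gamma$ converges absolutely, and

$$\frac1b\operatorname{Cov}(\mathbf X_b)=\sum_{|j|<b}\Big(1-\frac{|j|}b\Big)\operatorname{Cov}(\mathbf x_0,\mathbf x_j)\to\Gamma\qquad(b\to\infty).$$

By (A.4), $\|\mathbf X_b-\mathbf X_{b,b}\|_2\le\Delta$. Consequently $\Gamma_b=\operatorname{Cov}(\mathbf X_{b,b})/b$ also tends to $\Gamma$.

*Step* 2. Let $\varphi$ be bounded and $1$-Lipschitz for the Skorohod metric, which is dominated by the uniform metric. For fixed $b$, Lemma A.1(ii) gives $n^{-1/2}\mathbf X_{\lfloor nt\rfloor,b}\Rightarrow\mathbf W_{\Gamma_b}(t)$. So, by Lemma A.2,

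$$\limsup_{n\to\infty}\big|E[\varphi(n^{-1/2}\mathbf X_{\lfloor n\cdot\rfloor})]-E[\varphi(\mathbf W_\Gamma)]\big|\le\frac{12\Delta}{\sqrt b}+\big|E[\varphi(\Gamma_b^{1/2}\mathbf W)-\varphi(\Gamma^{1/2}\mathbf W)]\big|.$$

As $b\to\infty$, the right-hand side tends to zero by Step 1 and dominated convergence. Bounded Lipschitz functions determine weak convergence, so the theorem follows. □

The test statistics involve products of the observations. We pass to these as in [1].

THEOREM A.2. *Under Assumption 2.1, the series (2.2) converges absolutely, and*

$$\mathbf V_n(t)=\frac1{\sqrt n}\sum_{j=1}^{\lfloor nt\rfloor}\operatorname{vech}\big[\mathbf v_j\mathbf v_j^T-\operatorname{Cov}(\mathbf y_0)\big]\Rightarrow\mathbf W_\Sigma(t)\qquad(n\to\infty).$$

PROOF. Put $\mathbf v_j^{(m)}=\mathbf y_j^{(m)}-\boldsymbol\mu$ and $\eta_m=\|\mathbf y_0-\mathbf y_0^{(m)}\|_4$. Replacing $\mathbf f^{(m)}$ by the constant $\boldsymbol\mu$ whenever this lowers $\eta_m$, we may assume that $\eta_m\le\|\mathbf v_0\|_4$. Then $\|\mathbf v_0^{(m)}\|_4\le2\|\mathbf v_0\|_4$.

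The identity $\mathbf v\mathbf v^T-\mathbf w\mathbf w^T=(\mathbf v-\mathbf w)\mathbf v^T+\mathbf w(\mathbf v-\mathbf w)^T$ shows that

$$|\operatorname{vech}[\mathbf v\mathbf v^T-\mathbf w\mathbf w^T]|\le|\mathbf v-\mathbf w|\,(|\mathbf v|+|\mathbf w|).$$

By the Cauchy–Schwarz inequality,

$$\big\|\operatorname{vech}[\mathbf v_0\mathbf v_0^T-\mathbf v_0^{(m)}(\mathbf v_0^{(m)})^T]\big\|_2\le3\|\mathbf v_0\|_4\,\eta_m.\tag{A.5}$$

This is summable by (2.1), so Theorem A.1 applies to $\mathbf x_j=\operatorname{vech}[\mathbf v_j\mathbf v_j^T-\operatorname{Cov}(\mathbf y_0)]$. □

## APPENDIX B: MATHEMATICAL PROOFS

**B.1. Proof of Theorem 2.1.** Let $\mathcal R_k$ be defined like $\mathcal S_k$, with $\mathbf v_j$ in place of $\mathbf y_j$. Constants cancel in a CUSUM, so Theorem A.2 gives

$$\mathcal R_{\lfloor nt\rfloor}=\mathbf V_n(t)-\frac{\lfloor nt\rfloor}n\mathbf V_n(1)\Rightarrow\Sigma^{1/2}\mathbf B(t),\tag{B.1}$$

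where $\mathbf B=(B_1,\ldots,B_{\mathfrak d})^T$.

To handle the mean correction, let $\bar{\mathbf v}_n=\bar{\mathbf y}_n-\boldsymbol\mu$ and $\mathbf c_k=n^{-1/2}\sum_{j=1}^k(\mathbf v_j-\bar{\mathbf v}_n)$. We have $\mathbf y_j-\bar{\mathbf y}_n=\mathbf v_j-\bar{\mathbf v}_n$. On expanding the products, the terms $\bar{\mathbf v}_n\bar{\mathbf v}_n^T$ cancel and leave

$$\tilde{\mathcal S}_k=\mathcal R_k-\operatorname{vech}[\mathbf c_k\bar{\mathbf v}_n^T+\bar{\mathbf v}_n\mathbf c_k^T].$$

Since $\|\cdot\|_2\le\|\cdot\|_4$, Theorem A.1 applies to $(\mathbf v_j)$. It shows that $\max_{k\le n}|\mathbf c_k|=\mathcal O_P(1)$ and $|\bar{\mathbf v}_n|=\mathcal O_P(n^{-1/2})$. Thus (B.1) also holds with $\tilde{\mathcal S}$ in place of $\mathcal R$.

With probability tending to one, $\hat\Sigma_n$ is invertible, and $\hat\Sigma_n^{-1}\to\Sigma^{-1}$ in probability. Therefore

$$Q_n(t)=\tilde{\mathcal S}_{\lfloor nt\rfloor}^T\hat\Sigma_n^{-1}\tilde{\mathcal S}_{\lfloor nt\rfloor}\Rightarrow|\mathbf B(t)|^2=\sum_{\ell=1}^{\mathfrak d}B_\ell^2(t).$$

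Because $\tilde{\mathcal S}_0=\tilde{\mathcal S}_n=\mathbf 0$, we have exactly $\tilde\Lambda_n=\sup_tQ_n(t)$ and $\tilde\Omega_n=\int_0^1Q_n(t)\,dt$. The continuous mapping theorem gives the stated limits. If $\boldsymbol\mu=\mathbf 0$, then $\mathcal S_k=\mathcal R_k$, and the same argument applies to $\Lambda_n$ and $\Omega_n$. □

**B.2. Proof of Theorem 3.1.** By (3.1) and (A.5), both sequences to which Theorem A.1 was applied satisfy $\sum_{m\ge0}\delta_m/\sqrt{m+1}<\infty$. It suffices to prove the weak convergence in Theorem A.1 under this condition, with $\Gamma=\lim_c\operatorname{Cov}(\mathbf X_c)/c$. Here and below, $b$ and $c$ run through the powers of $2$.

Put $\Delta_k=\sum_{m<k}\delta_m$ and $\rho_b=\sum_{c\ge b}\Delta_{2c}/\sqrt c$. Interchanging the sums gives

$$\rho_1=\sum_{m\ge0}\delta_m\sum_{c\ge(m+1)/2}c^{-1/2}\le5\sum_{m\ge0}\frac{\delta_m}{\sqrt{m+1}}<\infty,$$

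so $\rho_b\to0$. The proof of Lemma A.2 gives (A.3) with $\Delta_{2c}$, and (A.4) with $\Delta_n$, in place of $\Delta$. If $b\le n$ and $c$ is the largest power of $2$ not exceeding $n$, then $\Delta_n/\sqrt n\le\Delta_{2c}/\sqrt c\le\rho_b$. Hence

$$E\Big[\max_{k\le n}|\mathbf X_k-\mathbf X_{k,b}|\Big]\le4\rho_b\sqrt n\qquad(b\le n).\tag{B.2}$$

Next, fix a unit vector $\mathbf w$ and let $s_c=(\mathbf w^T\Gamma_c\mathbf w)^{1/2}$. By independence of the blocks,

$$s_c=\frac{\|\mathbf w^T\mathbf X_{2c,c}\|_2}{\sqrt{2c}},\qquad s_{2c}=\frac{\|\mathbf w^T\mathbf X_{2c,2c}\|_2}{\sqrt{2c}}.$$

The first inequality in (A.2) gives $|s_{2c}-s_c|\le\Delta_{2c}/\sqrt{2c}$, which is summable. Thus $s_c$ converges for every $\mathbf w$, and by polarization $\Gamma_c$ converges to a matrix $\Gamma$. Since $\|\mathbf X_c-\mathbf X_{c,c}\|_2\le\Delta_c=o(\sqrt c)$, also $\operatorname{Cov}(\mathbf X_c)/c\to\Gamma$. Step 2 of the proof of Theorem A.1 now applies, with (B.2) in place of Lemma A.2. □
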